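\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Och}{\Omega^{\mathrm{ch}}}
\newcommand{\OchH}{\Omega^{\mathrm{ch},H}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wh}{\widehat}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}

\title{Chiral T-duality, free fermions, and the base of a circle bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a T-dual pair of principal circle bundles with flux, Linshaw and Mathai
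constructed a vertex algebra isomorphism and a degree-shifting linear
isomorphism between central quotients of the $i\mathbb{R}[t]$-invariant chiral
de Rham complexes. We give a short proof of their theorem. For every circle
bundle over $M$, the quotient is the tensor product of the chiral de Rham
complex of $M$ with one $bc$-system, and both T-duality maps come from
exchanging $b$ and $c$. The proof also shows that the degree-shifting map
anticommutes with the twisted differentials in every conformal weight. The
isomorphism in twisted cohomology therefore needs no finiteness hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

The chiral de Rham complex $\Och_Z$ of Malikov, Schechtman and Vaintrob
\cite{MSV} is a sheaf of vertex algebras which serves as a model for
differential forms on the loop space of a manifold $Z$. Its part of conformal
weight zero is the ordinary de Rham complex, so one expects string dualities
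that act on forms to extend to higher weights. The basic example is T-duality
for circle bundles with flux. Bouwknegt, Evslin and Mathai \cite{BEM} showed
that it identifies the invariant twisted de Rham complexes of two bundles whose
total spaces may be topologically different. Cavalcanti and Gualtieri \cite{CG}
found a compatible isomorphism of Courant algebroids, and Hekmati and Mathai
\cite{HM} an isomorphism of current algebras. The extension to the chiral de
Rham complex is due to Linshaw and Mathai \cite{LM1}. Our goal is to give a
simpler proof of it.

\subsection*{T-duality}
Let $\pi:Z\to M$ be a principal circle bundle with connection $A$, and let
$L_A$ be the current that generates the circle action. Consider the sheaf of
vertex algebras on $M$
\[
\cQ_Z=\pi_*\big((\Och_Z)^{i\mathbb{R}[t]}/\langle L_A\rangle\big).
\]
The main theorem of \cite{LM1} attaches to a T-dual pair $(Z,H)$,
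$(\wh Z,\wh H)$ two compatible isomorphisms
\[
\tau^{\ch}:\cQ_Z\longrightarrow\cQ_{\wh Z},\qquad
T^{\ch}:\cQ_Z^{\bullet}\longrightarrow\cQ_{\wh Z}^{\bullet+1}.
\]
The first is an isomorphism of vertex algebras. The second is linear, preserves
weight, reverses parity, and extends the classical T-duality map. When $Z$ has
finite topological type, there is also an isomorphism
\[
H^{\bullet}(\cQ_Z(M),D_H)\cong H^{\bullet+1}(\cQ_{\wh Z}(M),D_{\wh H}).
\]
In \cite{LM1}, the map $\tau^{\ch}$ is obtained by comparing operator product
expansions in two presentations, and $T^{\ch}$ is defined recursively on words
in the generators. The two cohomologies are computed separately, using
filtrations, a Mayer--Vietoris argument, and a theorem of Song on global
generators. The sequel \cite{LM2} treats a different duality, whose target is a
new ``exotic'' complex.

We replace these steps by one change of variables. Let $\cE$ be the $bc$-system
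of rank one. We show that the connection determines an isomorphism
\[
\cQ_Z\cong\Och_M\otimes\cE,
\]
whose right side does not depend on the bundle. Let $F$ be the curvature and
write $H=H^{(3)}+A\wedge\wh F$. The twisted differential then becomes
\[
D_H=D_M+\Theta_0,\qquad \Theta=H^{(3)}+Fb+\wh Fc,
\]
where $D_M$ is the chiral de Rham differential of $M$ and $\Theta_0$ is the
weight-preserving mode of $\Theta$. T-duality exchanges $F$ and $\wh F$, which
has the same effect on $\Theta$ as exchanging $b$ and $c$. Exchanging the
fields $b,c$ gives $\tau^{\ch}$, and exchanging their modes $b_k,c_k$ gives
$T^{\ch}$. The full statement is Theorem \ref{main}. It includes the identity
\[
T^{\ch}D_H=-D_{\wh H}T^{\ch},
\]
which yields the cohomology isomorphism for every $Z$, without computing either
side. This identity corrects a statement in \cite{LM1}; see Remark
\ref{rem:chain}.

The ingredients have clear precedents. That $A$ and the contraction along the
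fibre generate a $bc$-system is noted in \cite{LM1}, and that free fermions
split off as a tensor factor is a principle of Goddard and Schwimmer \cite{GS}.
Our change of variables is the exponential of a zero mode, modelled on the
chiral Mathai--Quillen isomorphism of Lian and Linshaw \cite{LL}. The exchange
of $b$ and $c$ is that of \cite{CG}; on modes it involves the usual spectral
flow of free fermions. The element $\Theta$ is analogous to Roytenberg's cubic
Hamiltonian \cite{R}. We have not found the splitting of $\cQ_Z$, or its use
for T-duality, in the literature.

\subsection*{Outline of paper}
In \S\ref{sec:va} we fix conventions and construct two maps of $\cE$. In
\S\ref{sec:cdr} we list the standard facts about $\Och$ that we use, and treat
the twists by $H$. The splitting is proved in \S\ref{sec:circle}, and
T-duality is deduced in \S\ref{sec:T}. No result of \cite{LM1} or \cite{LM2}
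is assumed. Theorem numbers in \cite{LM1} refer to its arXiv version.

\section{Vertex algebras}\label{sec:va}

Our vertex algebras are superalgebras over $\mathbb{C}$ with vacuum $1$, and
brackets are supercommutators; see \cite{K}. We write
$u(z)=\sum_n u_{(n)}z^{-n-1}$ and $\no{uv}=u_{(-1)}v$. If $u$ has conformal
weight $w$, we set $u_k=u_{(k+w-1)}$, so that $u_k$ lowers weight by $k$. We
extend $u\mapsto u_k$ linearly to inhomogeneous $u$.

Recall that $u_{(0)}$ is a derivation, and that
$[\delta,u_{(n)}]=(\delta u)_{(n)}$ for any derivation $\delta$. Skew-symmetry
gives
\begin{equation}\label{skew}
u_{(0)}v=-(-1)^{|u||v|}\,v_{(0)}u
\qquad\text{if } v_{(n)}u=0 \text{ for all } n\geq1 .
\end{equation}
In a tensor product we abbreviate $v\otimes e$ to $ve$, and let modes act with
the Koszul sign rule. Then
\begin{equation}\label{tensor}
(ve)_k=\sum_{j\in\mathbb{Z}}v_j\,e_{k-j}.
\end{equation}

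The \emph{$bc$-system} $\cE$ is freely generated by odd fields $b,c$ of weights
$1,0$ and degrees $-1,1$. Its nontrivial operator product expansions (OPEs) are
\[
b(z)c(w)\sim(z-w)^{-1},\qquad c(z)b(w)\sim(z-w)^{-1}.
\]
These are symmetric in $b$ and $c$, so $\cE$ has an involutive automorphism
$\sigma$ exchanging them. The modes satisfy the Clifford relations
$[b_j,c_k]=\delta_{j+k,0}$ and $[b_j,b_k]=[c_j,c_k]=0$. As a Clifford module,
$\cE$ is generated by $1$ with defining relations $b_k1=0$ for $k\geq0$ and
$c_k1=0$ for $k\geq1$. Its weight spaces are finite-dimensional.

\begin{lemma}\label{flow}
There is an odd, weight-preserving linear bijection $S:\cE\to\cE$ with
\[
S(1)=c,\qquad Sb_k=-c_kS,\qquad Sc_k=-b_kS\qquad(k\in\mathbb{Z}).
\]
\end{lemma}

\begin{proof}
The operators $b'_k=-c_k$ and $c'_k=-b_k$ satisfy the Clifford relations. The
vector $c=c_01$ is killed by $b'_k$ for $k\geq0$ and by $c'_k$ for $k\geq1$.
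Hence $S$ exists. It is odd and preserves weight because $c$ is odd of weight
zero. Finally, $S^2$ commutes with all $b_k,c_k$ and $S^2(1)=-b_0c=-1$, so
$S^2=-\id$.
\end{proof}

\section{The chiral de Rham complex}\label{sec:cdr}

In this section $Z$ is any smooth manifold. We write $i_X$ and $\Lie_X$ for
the classical contraction and Lie derivative. As usual in the smooth category,
a graded presheaf is called a sheaf if each weight component is a sheaf. We use
the following facts from the construction of $\Och_Z$ in \cite{MSV,LL}.

\begin{enumerate}[(C1)]
\item Let $U$ be a chart with coordinates $\gamma^i$. Then $\Och(U)$ is
generated by even fields $f\in C^\infty(U)$ and $\beta^i$, and odd fields
$b^i,c^i$. The nontrivial OPEs are
\[
\beta^i(z)f(w)\sim\frac{\partial f}{\partial\gamma^i}(w)(z-w)^{-1},\qquad
b^i(z)c^j(w)\sim\delta_{ij}(z-w)^{-1}.
\]
The defining relations say that the function $1$ is the vacuum, that
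$\no{fg}=fg$, and that
$\partial f=\sum_i\no{\frac{\partial f}{\partial\gamma^i}\,\partial\gamma^i}$.
The fields $f,\beta^i,b^i,c^i$ have weights $0,1,1,0$ and degrees $0,0,-1,1$.
Applying modes to functions gives a linear isomorphism
\begin{equation}\label{pbw}
\mathbb{C}[\beta^i_{-n},\gamma^i_{-n},b^i_{-n},c^i_{1-n}\mid n\geq1]
\otimes C^\infty(U)\cong\Och(U),
\end{equation}
where the first factor is a free supercommutative algebra.

\item The weight zero part of $\Och_Z$ is the algebra of forms, with
$c^i=d\gamma^i$. There is a weight-preserving, square-zero derivation $D$ of
degree $1$, with $D\omega=d\omega$ on forms and $Db^i=\beta^i$. There is a
weight-preserving operator $G_0$ of degree $-1$ such that $[D,G_0]$ is
multiplication by the weight.

\item For a vector field $X=\sum_if_i\,\partial/\partial\gamma^i$, the weight
one fields $\iota_X=\sum_i\no{f_ib^i}$ and $L_X=D\iota_X$ do not depend on the
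coordinates. Together with the forms, they satisfy \eqref{ope} and \eqref{rel}
below with $H=0$.
\end{enumerate}

\subsection{The twisted differential}
For a closed $3$-form $H$, put $D_H=D+H_0$, so that $D_Hv=Dv+\no{Hv}$. This
operator is odd and preserves weight, and $D_H^2=(dH)_0+H_0^2=0$. In weight
zero it is $d_H=d+H\wedge$, whose cohomology is the twisted cohomology
$H^\bullet(Z,H)$. The next lemma is \cite[Theorem 3.6]{LM1}, and the proof uses
the same homotopy. It is needed only for Corollary \ref{full}.

\begin{lemma}\label{vanish}
The complex $(\Och(Z),D_H)$ is acyclic in each weight $w>0$.
\end{lemma}

\begin{proof}
In weight $w$, the null-homotopic chain map $[D_H,G_0]$ equals $w+[H_0,G_0]$.
The second term raises degree by $2$, and degree is bounded in weight $w$ by
\eqref{pbw}. So this chain map is invertible.
\end{proof}

\subsection{Twisted generators}
Part of the theorem of \cite{LM1} is stated for a sheaf $\OchH_Z$, which is
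motivated there by Heluani's construction \cite{He}. We take the presentation
in \cite[\S4.1]{LM1} as its definition, listing forms of all degrees among the
generators. On a chart $U$ the generators are $\omega\in\Omega(U)$, $\iota_X$
and $\tilde L_X$, linear in $\omega$ and $X$. Their OPEs have at most simple
poles, with residues
\begin{equation}\label{ope}
\begin{gathered}
\omega_{(0)}\eta=0,\qquad(\iota_X)_{(0)}\iota_Y=0,\qquad
(\iota_X)_{(0)}\omega=i_X\omega,\qquad
(\tilde L_X)_{(0)}\omega=\Lie_X\omega,\\
(\tilde L_X)_{(0)}\iota_Y=\iota_{[X,Y]}+i_Xi_YH,\qquad
(\tilde L_X)_{(0)}\tilde L_Y=\tilde L_{[X,Y]}+d\,i_Xi_YH.
\end{gathered}
\end{equation}
The relations say that the function $1$ is the vacuum, that $\partial$ obeys
the chain rule on functions, and that
\begin{equation}\label{rel}
\no{\omega\eta}=\omega\wedge\eta,\qquad \iota_{gX}=\no{g\,\iota_X},\qquad
\tilde L_{gX}=\no{(dg)\iota_X}+\no{g\tilde L_X}\qquad(g\in C^\infty(U)).
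\end{equation}
This is only a new set of generators for $\Och_Z$, as observed in
\cite[Theorem 4.1]{LM1}. We include the argument.

\begin{lemma}\label{untwist}
There is an isomorphism $\OchH_Z\to\Och_Z$ that fixes $\omega$ and $\iota_X$
and sends $\tilde L_X$ to $L_X+i_XH$.
\end{lemma}

\begin{proof}
Since $H$ is closed, the Cartan calculus gives
\[
-i_Yi_XH=i_Xi_YH,\qquad \Lie_Xi_YH-\Lie_Yi_XH=i_{[X,Y]}H+d\,i_Xi_YH.
\]
By \eqref{skew}, these identities say that the substitution
$\tilde L_X=L_X+i_XH$ makes \eqref{ope} equivalent to its case $H=0$. The same
holds for \eqref{rel}, because $i_{gX}H=g\,i_XH$. We may therefore assume that
$H=0$, and then the homomorphism exists on each chart by (C3). By (C1) it has a
right inverse, a homomorphism given by
\[
f\mapsto f,\qquad c^i\mapsto d\gamma^i,\qquad
b^i\mapsto\iota_{\partial/\partial\gamma^i},\qquad
\beta^i\mapsto\tilde L_{\partial/\partial\gamma^i}.
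\]
The right inverse is onto by \eqref{rel}, so both maps are isomorphisms. The
formulas in the statement involve no coordinates, so they agree on overlaps.
\end{proof}

From now on we identify the two sheaves, and $\tilde L_X$ means $L_X+i_XH$.

\section{Vertex algebra sheaves from principal circle bundles}\label{sec:circle}

Let $\pi:Z\to M$ be a principal circle bundle with generating vector field
$X_A$ and connection form $A$, normalized by $A(X_A)=1$. We omit $\pi^*$ from
the notation for forms on $M$, and write $F=dA$ for the curvature. The
horizontal lift of a vector field $X$ on $M$ is $X^h$. Put
$\iota_A=\iota_{X_A}$ and $L_A=L_{X_A}$. For $W\subset M$ open, define
\begin{gather*}
\cC(W)=\Och(\pi^{-1}W)^{i\mathbb{R}[t]}
=\{v\in\Och(\pi^{-1}W)\mid (L_A)_nv=0\text{ for all }n\geq0\},\\
\cQ_Z(W)=\cC(W)/\langle L_A\rangle .
\end{gather*}
The element $L_A$ is central in $\cC(W)$, so the ideal that it generates is
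$\langle L_A\rangle=\sum_{n\geq1}(L_A)_{-n}\,\cC(W)$. The algebra $\cC(W)$
contains the invariant forms, as well as $\iota_Y$ and $L_Y$ for invariant
vector fields $Y$. Since $DL_A=0$, the differential $D$ acts on $\cQ_Z$, and so
does $D_H$ for invariant $H$.

The twisted subquotient of \cite{LM1} is formed in the same way from $\OchH_Z$
and the current $\tilde L_A-i_{X_A}H$. Under Lemma \ref{untwist} this current
is $L_A$, so the twisted subquotient is again $\cQ_Z$.

We first check that local isomorphisms can be glued. The use of partitions of
unity in $\Och$ is credited to B.~Song in \cite{LM2}.

\begin{lemma}\label{sheaf}
$\cQ_Z$ is a sheaf on $M$.
\end{lemma}

\begin{proof}
Fix a weight $w$. Let $\{\rho_\alpha\}$ be a partition of unity subordinate to
an open cover $W=\bigcup W_\alpha$, and put $P_\alpha=(\rho_\alpha)_0$. These
operators preserve weight, commute with the modes of $L_A$, and sum to the
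identity. Each $P_\alpha v$ vanishes off the support of $\rho_\alpha$, and we
extend it by zero. Suppose that $W'\subset W$ is open and that
$v_\alpha=\sum_{n=1}^w(L_A)_{-n}v_{\alpha,n}$ lies in the ideal over
$W'\cap W_\alpha$ for each $\alpha$. Then
\[
\sum_\alpha P_\alpha v_\alpha
=\sum_{n=1}^w(L_A)_{-n}\sum_\alpha P_\alpha v_{\alpha,n}
\]
lies in the ideal over $W'$. Taking $v_\alpha=v|_{W_\alpha}$ shows that a
section $v$ which is locally in the ideal is in the ideal. Now let
$u_\alpha\in\cC(W_\alpha)$ agree on overlaps modulo the ideal. Taking
$W'=W_\beta$ and $v_\alpha=u_\alpha-u_\beta$ shows that
$\sum_\alpha P_\alpha u_\alpha$ restricts to $u_\beta$ modulo the ideal.
\end{proof}

Write $D_M$ for the differential $D\otimes\id$ of $\Och_M\otimes\cE$.

\begin{theorem}[Splitting]\label{split}
There is an isomorphism of vertex algebra sheaves
$\Phi:\Och_M\otimes\cE\to\cQ_Z$, preserving weight and degree, such that
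\begin{equation}\label{phi}
\omega\mapsto\omega,\qquad b\mapsto\iota_A,\qquad c\mapsto A,\qquad
\iota_X\mapsto\iota_{X^h},\qquad L_X+(i_XF)b\mapsto L_{X^h}
\end{equation}
for all local forms $\omega$ and vector fields $X$ on $M$. Moreover,
$\Phi^{-1}D\Phi=D_M+(Fb)_0$.
\end{theorem}

\begin{proof}
Let $U\subset M$ be a chart with a trivialization $\pi^{-1}U=U\times S^1$. Take
a fibre coordinate $\theta$ with $X_A=\partial/\partial\theta$. Then
$A=d\theta+a$ with $a\in\Omega^1(U)$ and $da=F$.

Adding a constant to $\theta$ does not change the fields $\partial\theta$,
$d\theta$, $\iota_A$, $L_A$, so \eqref{pbw} holds on $U\times S^1$. In that
description, $(L_A)_0$ is $\partial/\partial\theta$ on the function factor, and
$(L_A)_n$ is $\partial/\partial\theta_{-n}$ for $n\geq1$. Thus $\cC(U)$
consists of the elements that involve neither $\theta$ nor any $\theta_{-n}$.
Passing to the quotient removes the variables $(L_A)_{-n}$. This identifies the
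vertex algebras
\[
\cQ_Z(U)=\Och(U)\otimes\cE,\qquad \iota_A=b,\quad d\theta=c .
\]
Here $D=D_M$, since $D(d\theta)=0$ and $D\iota_A=L_A=0$ in the quotient. Also
$A=c+a$, and $\iota_{X^h}=\iota_X-a(X)b$ because $X^h=X-a(X)X_A$.

The element $ab$ is even, of weight one and degree zero. So $N=(ab)_0$ is an
even derivation that preserves weight and degree. It lowers the degree of the
factor $\cE$ by one, so it is nilpotent in each weight. Hence $\Phi=e^N$ is a
vertex algebra automorphism. By \eqref{tensor} and \eqref{skew},
\[
N\omega=0,\qquad Nb=0,\qquad Nc=a,\qquad N\iota_X=-a(X)b .
\]
In particular $N^2$ kills these four elements, and the first four formulas of
\eqref{phi} follow.

Next, put $R=(Fb)_0$. Then $[D_M,N]=R$ because $D_M(ab)=Fb$, and $[N,R]=0$
because the modes of forms and of $b$ all supercommute. Therefore
\[
D\,\Phi=D_M\,e^N=e^N(D_M+R)=\Phi\,(D_M+R),
\]
which is the last assertion. Apply this identity to $\iota_X$. Since
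$R\iota_X=(i_XF)b$ by \eqref{skew}, we obtain
$L_{X^h}=D\iota_{X^h}=\Phi\big(L_X+(i_XF)b\big)$, the fifth formula of
\eqref{phi}.

The construction commutes with restriction to open subsets of $U$. The elements
on the left in \eqref{phi} generate $\Och(U)\otimes\cE$, and the formulas
\eqref{phi} do not involve the chart or the trivialization. So the local
isomorphisms agree on overlaps, and they glue by Lemma \ref{sheaf}.
\end{proof}

An invariant closed $3$-form on $Z$ can be written as
$H=H^{(3)}+A\wedge\wh F$, where $H^{(3)}$ and $\wh F$ are forms on $M$. Then
\[
H=\Phi\big(H^{(3)}+\wh Fc\big),\qquad
i_{X^h}H=\Phi\big(i_XH^{(3)}+(i_X\wh F)c\big).
\]
Adding the flux terms to $D$ and $L_{X^h}$ gives the following.

\begin{corollary}\label{flux}
Under the identification $\Phi$, we have
\begin{gather}
\tilde L_{X^h}=L_X+i_XH^{(3)}+(i_XF)b+(i_X\wh F)c,\label{Ltilde}\\
D_H=D_M+\Theta_0,\qquad\text{where}\quad\Theta=H^{(3)}+Fb+\wh Fc.\label{DH}
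\end{gather}
\end{corollary}

\section{Chiral T-duality}\label{sec:T}

Let $(Z,H)$ and $(\wh Z,\wh H)$ be a T-dual pair of principal circle bundles
over $M$. As in \cite{BEM} and \cite[\S\S5--6]{LM1}, we work with connections
$A,\wh A$ and invariant closed flux forms satisfying
\[
H=H^{(3)}+A\wedge\wh F,\qquad \wh H=H^{(3)}+\wh A\wedge F,\qquad
F=dA,\qquad \wh F=d\wh A .
\]
The classical T-duality map on invariant forms is
\begin{equation}\label{hori}
T(\omega+A\wedge\eta)=\wh A\wedge\omega-\eta\qquad(\omega,\eta\in\Omega(M)).
\end{equation}
On $\wh Z$, the symbol $X^h$ denotes the horizontal lift for $\wh A$, and
$\tilde L$ is formed with $\wh H$.

\begin{theorem}[Chiral T-duality]\label{main}
\leavevmode
\begin{enumerate}[\upshape(1)]
\item There is a unique isomorphism of vertex algebra sheaves
$\tau^{\ch}:\cQ_Z\to\cQ_{\wh Z}$ such that
\[
\omega\mapsto\omega,\qquad A\mapsto\iota_{\wh A},\qquad \iota_A\mapsto\wh A,
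\qquad\iota_{X^h}\mapsto\iota_{X^h},\qquad
\tilde L_{X^h}\mapsto\tilde L_{X^h}
\]
for all local forms $\omega$ and vector fields $X$ on $M$. It preserves degree
modulo $2$.

\item There is a unique linear map of sheaves $T^{\ch}:\cQ_Z\to\cQ_{\wh Z}$
such that $T^{\ch}(1)=\wh A$ and
\begin{equation}\label{compat}
T^{\ch}(\nu_k\mu)=(-1)^{|\nu|}\,(\tau^{\ch}\nu)_k\,T^{\ch}(\mu)
\end{equation}
for all sections $\mu$, all $k\in\mathbb{Z}$, and all generators $\nu$ among
$\omega,A,\iota_A,\iota_{X^h},L_{X^h},\tilde L_{X^h}$. It is an isomorphism,
preserves weight, reverses parity, and equals \eqref{hori} in weight zero.

\item We have $T^{\ch}D_H=-D_{\wh H}T^{\ch}$. Hence $T^{\ch}$ induces a
weight-preserving isomorphism
\[
H^\bullet\big(\Och(Z)^{i\mathbb{R}[t]}/\langle L_A\rangle,\,D_H\big)\cong
H^{\bullet+1}\big(\Och(\wh Z)^{i\mathbb{R}[t]}/\langle L_{\wh A}\rangle,\,
D_{\wh H}\big).
\]
\end{enumerate}
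\end{theorem}

\begin{proof}
By Theorem \ref{split}, identify both $\cQ_Z$ and $\cQ_{\wh Z}$ with
$\Och_M\otimes\cE$. Corollary \ref{flux} applies to $\wh Z$ with $F$ and
$\wh F$ exchanged; let $\wh\Theta$ be the resulting element. Define
\[
\tau^{\ch}(v\otimes e)=v\otimes\sigma(e),\qquad
T^{\ch}(v\otimes e)=(-1)^{|v|}\,v\otimes S(e).
\]

(1) The map $\tau^{\ch}$ is an even vertex algebra isomorphism. It takes the
required values by \eqref{phi} and \eqref{Ltilde}. It is unique because the
listed elements generate $\cQ_Z$ locally.

(2) By Lemma \ref{flow}, $T^{\ch}$ is an odd, weight-preserving isomorphism
with $T^{\ch}(1)=c$. For $v\in\Och_M$ it satisfies
\[
T^{\ch}v_k=(-1)^{|v|}v_kT^{\ch},\qquad T^{\ch}b_k=-c_kT^{\ch},\qquad
T^{\ch}c_k=-b_kT^{\ch}.
\]
By \eqref{tensor}, the identity \eqref{compat} therefore holds for every
\begin{equation}\label{linear}
\nu\in\Och_M\otimes\operatorname{span}\{1,b,c\}.
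\end{equation}
This space contains all the listed generators, by \eqref{phi} and
\eqref{Ltilde}. Words in their modes applied to $1$ span $\cQ_Z$ locally, which
gives uniqueness. In weight zero,
\[
T^{\ch}(\omega)=(-1)^{|\omega|}\omega\wedge\wh A=\wh A\wedge\omega,\qquad
T^{\ch}(A\wedge\eta)=T^{\ch}(c_0\eta)=-b_0(\wh A\wedge\eta)=-\eta .
\]

(3) The operator $D_M$ is odd and acts on the first factor, so it anticommutes
with $T^{\ch}$. The element $\Theta$ is odd, lies in the space \eqref{linear},
and satisfies $\tau^{\ch}\Theta=\wh\Theta$. So \eqref{compat} gives
$T^{\ch}\Theta_0=-\wh\Theta_0T^{\ch}$, and the claim follows from \eqref{DH}.
\end{proof}

By uniqueness, these are the maps of \cite{LM1}. Part (1) is Theorem 6.2 there
when read in $\OchH$, and Corollary 6.5 when read in $\Och$. Part (2) is
Theorem 6.6. Part (3) gives the final isomorphism of that paper without the
assumption of finite topological type.

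The remaining T-duality statement, \cite[Theorem 6.1]{LM1}, concerns the full
complexes. It follows at once from Lemma \ref{vanish} and the isomorphism
$T:H^\bullet(Z,H)\to H^{\bullet+1}(\wh Z,\wh H)$ of \cite{BEM}.

\begin{corollary}\label{full}
There is an isomorphism
$H^\bullet(\Och(Z),D_H)\cong H^{\bullet+1}(\Och(\wh Z),D_{\wh H})$ that
corresponds to $T$ under the inclusions of the weight zero subcomplexes.
\end{corollary}

\begin{remark}\label{rem:modes}
Two points about \eqref{compat} are implicit in \cite{LM1}. First,
$\tau^{\ch}\nu$ need not have a single weight, and its modes are taken one
weight component at a time, as in \S\ref{sec:va}. This is what makes $T^{\ch}$
preserve weight. Second, $\nu$ ranges over generators, as is made explicit for
the analogous map in \cite{LM2}. No map with $T^{\ch}(1)=\wh A$ satisfies
\eqref{compat} for all $\nu$. Indeed, $(\partial A)_01=0$, whereas
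$(\partial\iota_{\wh A})_0\wh A=-1$.
\end{remark}

\begin{remark}\label{rem:chain}
It is stated without proof after \cite[Theorem 6.6]{LM1} that $T^{\ch}$ fails
to intertwine the twisted differentials in positive weight. Theorem
\ref{main}(3) shows that it does intertwine them, with the sign that is already
present in weight zero. As a check in weight one, take $\mu=\iota_A$. Then
$T^{\ch}\mu=-\no{(\partial\wh A)\wh A}$, and both $T^{\ch}D_H\mu$ and
$-D_{\wh H}T^{\ch}\mu$ equal
\[
\no{H^{(3)}(\partial\wh A)\wh A}\;+\;\no{(\partial\wh F)\wh A}
\;-\;\no{\wh F\,\partial\wh A}.
\]
\end{remark}

\begin{thebibliography}{MSV}

\bibitem[BEM]{BEM} P. Bouwknegt, J. Evslin and V. Mathai,
\emph{T-duality: topology change from H-flux},
Comm. Math. Phys. \textbf{249} (2004), 383--415.

\bibitem[CG]{CG} G. Cavalcanti and M. Gualtieri,
\emph{Generalized complex geometry and T-duality},
in: A celebration of the mathematical legacy of Raoul Bott,
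CRM Proc. Lecture Notes \textbf{50}, Amer. Math. Soc., 2010, 341--365.

\bibitem[GS]{GS} P. Goddard and A. Schwimmer,
\emph{Factoring out free fermions and superconformal algebras},
Phys. Lett. B \textbf{214} (1988), 209--214.

\bibitem[HM]{HM} P. Hekmati and V. Mathai,
\emph{T-duality of current algebras and their quantization},
arXiv:1203.1709.

\bibitem[He]{He} R. Heluani,
\emph{Supersymmetry of the chiral de Rham complex 2: commuting sectors},
Int. Math. Res. Not. (2009), 953--987; arXiv:0806.1021.

\bibitem[K]{K} V. Kac, \emph{Vertex algebras for beginners}, 2nd ed.,
University Lecture Series \textbf{10}, Amer. Math. Soc., 1998.

\bibitem[LL]{LL} B. Lian and A. Linshaw,
\emph{Chiral equivariant cohomology I},
Adv. Math. \textbf{209} (2007), 99--161; arXiv:math/0501084.

\bibitem[LM1]{LM1} A. Linshaw and V. Mathai,
\emph{Twisted chiral de Rham complex, generalized geometry, and T-duality},
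Comm. Math. Phys. \textbf{339} (2015), 663--697; arXiv:1412.0166.

\bibitem[LM2]{LM2} A. Linshaw and V. Mathai,
\emph{T-duality and the exotic chiral de Rham complex},
Comm. Math. Phys. \textbf{385} (2021), 1133--1161; arXiv:2008.00632.

\bibitem[MSV]{MSV} F. Malikov, V. Schechtman and A. Vaintrob,
\emph{Chiral de Rham complex},
Comm. Math. Phys. \textbf{204} (1999), 439--473.

\bibitem[R]{R} D. Roytenberg,
\emph{On the structure of graded symplectic supermanifolds and Courant
algebroids}, Contemp. Math. \textbf{315} (2002), 169--185.

\end{thebibliography}

\end{document}
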